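\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\fa}{\quad\text{for all }\,}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The dichotomy spectrum by time reversal]{The dichotomy spectrum of the pitchfork bifurcation with additive noise:\\ a proof by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Callaway, Doan, Lamb and Rasmussen proved that the linearization of
$\rmd x=(\alpha x-x^3)\,\rmd t+\sigma\,\rmd W_t$ along its random fixed point has
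dichotomy spectrum $[-\infty,\alpha]$, so that hyperbolicity is lost at $\alpha=0$.

We give a short proof that needs no steering of the noise, no support theorem and no
Gronwall estimate. The random fixed point is a reversible Markov process, and so the
probability $q(T)$ that it stays in a given open set for time $T$ satisfies
$q(2T)\ge q(T)^2$. The theorem follows from this inequality and the continuity of paths.
So do the accompanying results on finite-time Lyapunov exponents, uniform attractivity
and uniform topological equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Whether a bifurcation survives the addition of noise depends on which features of the
random dynamics one observes. The standard test case is the stochastic differential
equation
\begin{equation}\label{sde}
  \rmd x=\big(\alpha x-x^3\big)\,\rmd t+\sigma\,\rmd W_t\,,
\end{equation}
where $\alpha\in\R$ and $\sigma\neq0$. Crauel and Flandoli \cite{CF} showed that for every
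$\alpha$, its random attractor is a single random fixed point $a_\alpha$ with negative
Lyapunov exponent. Callaway, Doan, Lamb and Rasmussen \cite{CDLR} found that the dynamics
nevertheless changes at $\alpha=0$. Their main theorem is the first of the following
statements, and the other three describe how the change shows itself.
\begin{itemize}
  \item[(i)] The dichotomy spectrum of the linearization along $a_\alpha$ is
  $[-\infty,\alpha]$ (Theorem~\ref{main}).
  \item[(ii)] Finite-time Lyapunov exponents are negative for $\alpha<0$, and positive
  with positive probability for $\alpha>0$ (Theorem~\ref{ftle}).
  \item[(iii)] The random fixed point attracts uniformly for $\alpha<0$, but not for
  $\alpha>0$ (Theorem~\ref{attr}).
  \item[(iv)] Parameters of opposite sign give systems that are not uniformly
  topologically equivalent (Theorem~\ref{conj}).
\end{itemize}
The purpose of this note is to give a simpler proof of (i), and to obtain (ii)--(iv) from
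the same observation.

The difficulty in (i) is to show that the random fixed point can stay in an atypical
region for arbitrarily long times. In \cite[Proposition~4.1]{CDLR}, it is brought close to
the origin and held there by a four-step construction, which involves an absorbing set and
several prescribed pieces of noise. The lower end of the spectrum then requires another
control, which drives the solution along an unbounded path. The construction becomes much
shorter if one starts from the positivity of the stationary density. This is done for
L\'evy noise in \cite{HL} and, as we recall it, in the journal version of \cite{CDLR}; see
\cite{DELR,BEN} for related results on the Hopf bifurcation and the Chafee--Infante
equation. The closest recent argument is that of Blessing, Perkowski and Zhu \cite{BPZ},
who determine the range of the finite-time Lyapunov exponents of the $\Phi^4_2$ equation by
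proving a support theorem and applying it to constant paths. In all these approaches, one
selects a suitable noise path, shows that nearby paths have positive probability, and
estimates the effect of perturbing the noise on the solution.

We replace these three steps by one application of Jensen's inequality. Given its present
position, the past and the future of the random fixed point are independent and identically
distributed. Hence, if it can stay in an open set for time $T$, then it can stay there for
time $2T$, and for small $T$, continuity of paths is enough. Since the open set is
arbitrary, all growth rates $\gamma\le\alpha$ are handled at once. The proof of (i) consists
of Proposition~\ref{stay} and the two paragraphs following Theorem~\ref{main}. Beyond the
description of $a_\alpha$ in \cite{CF}, which is also the starting point of \cite{CDLR},
it uses only the classical reversibility of gradient diffusions.

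The doubling inequality itself is not new. It is the simplest instance of reflection
positivity \cite{OS}, and for finite reversible Markov chains, it also follows from the
complete monotonicity of exit time distributions under the stationary law
\cite{Keilson}, \cite[Chapter~3]{AF}. The idea of testing with nearly constant paths at an
arbitrary level appears in \cite{BPZ}. Our contribution is the use of the doubling
inequality to compute the dichotomy spectrum, for which we know of no earlier reference.

Section~\ref{sec_def} recalls the definition of the spectrum. Section~\ref{sec_bif}
contains the proofs of (i)--(iii), and Section~\ref{sec_conj} that of (iv). For
completeness, reversibility is verified in the appendix. No result of \cite{CDLR} is used,
and we do not revisit the general spectral theory developed there. Statements in
\cite{CDLR} are numbered as in the arXiv version of 2013.

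\section{Exponential dichotomies and the dichotomy spectrum}\label{sec_def}

We need the definitions of \cite{CDLR}, which go back to Sacker and Sell \cite{SS}, only in
dimension one, where a projector is either $0$ or $1$. Let $(\theta_t)_{t\in\R}$ be a
measure preserving flow on a probability space $(\Omega,\cF,\mP)$, and let
$\Phi:\R\times\Omega\to(0,\infty)$ be a linear cocycle over $\theta$.

\begin{definition}[Exponential dichotomy]
  The cocycle $\Phi$ has an \emph{exponential dichotomy} with growth rate $\gamma\in\R$ if
  there are constants $\beta>0$, $K\ge1$ and a measurable $\theta$-invariant function
  $P:\Omega\to\{0,1\}$ such that almost surely,
  \begin{equation}\label{ed}
  \begin{aligned}
    \Phi(t,\omega)P(\omega)&\le Ke^{(\gamma-\beta)t}\fa t\ge0\,,\\
    \Phi(t,\omega)(1-P(\omega))&\le Ke^{(\gamma+\beta)t}\fa t\le0\,.
  \end{aligned}
  \end{equation}
  A dichotomy with growth rate $\infty$ (respectively, $-\infty$) means a dichotomy with
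  some real growth rate and $P\equiv1$ (respectively, $P\equiv0$).
\end{definition}

\begin{definition}[Dichotomy spectrum]
  The \emph{dichotomy spectrum} of $\Phi$ consists of those $\gamma\in[-\infty,\infty]$
  for which $\Phi$ has no exponential dichotomy with growth rate $\gamma$.
\end{definition}

\section{The pitchfork bifurcation with additive noise}\label{sec_bif}

\subsection{The random fixed point as a reversible process}

From now on, $(\Omega,\cF,\mP)$ is two-sided Wiener space, $\theta$ is the Wiener shift, and
$\vp_\alpha(t,\omega,x)$, $t\ge0$, is the solution of \eqref{sde} starting at $x$. We take
the following facts from \cite{CF}. The equation has a unique stationary distribution
$\rho$, with the strictly positive density
\begin{equation}\label{density}
  p(x)=N\exp\big(\sigma^{-2}(\alpha x^2-\tfrac12x^4)\big)\,,
\end{equation}
where $N$ is a normalizing constant. The random attractor is a single point
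$a_\alpha(\omega)$, which has law $\rho$, is measurable with respect to the noise up to time
$0$, and satisfies
$\vp_\alpha(t,\omega,a_\alpha(\omega))=a_\alpha(\theta_t\omega)$ for all $t\ge0$ on an
invariant set of full measure. Thus,
\[
  X_t(\omega):=a_\alpha(\theta_t\omega)\,,\qquad t\in\R\,,
\]
is the stationary solution of \eqref{sde}, a Markov process with continuous paths. As the
drift is a gradient, this process is \emph{reversible}:
\begin{equation}\label{rev}
  (X_{-t})_{t\in\R}\quad\text{and}\quad(X_t)_{t\in\R}\quad\text{have the same law}
\end{equation}
(see \cite{Kolmogorov,Kent}, or the appendix).

The following proposition is the key to all results of this note.

\begin{proposition}\label{stay}
  For every nonempty open set $U\subset\R$ and every compact interval $I\subset\R$, the
  event $E_I:=\{X_t\in U\text{ for all }t\in I\}$ has positive probability.
\end{proposition}

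\begin{proof}
  By stationarity, $\mP(E_I)=q(T)$ depends only on the length $T$ of $I$. Given $X_0$, the
  events $E_{[-T,0]}$ and $E_{[0,T]}$ are independent by the Markov property, and equally
  likely by \eqref{rev}. Hence, by Jensen's inequality,
  \[
    q(2T)=\mP\big(E_{[-T,0]}\cap E_{[0,T]}\big)
    =\E\big[\mP(E_{[0,T]}\mid X_0)^2\big]\ge q(T)^2\,.
  \]
  Since $U$ is open and the paths are continuous, $q(s)\to\rho(U)>0$ as $s\downarrow0$.
  Therefore, $q(T)\ge q(2^{-n}T)^{2^n}>0$ for large $n$.
\end{proof}

\subsection{The dichotomy spectrum}

The linearization of \eqref{sde} along the random fixed point is
$\dot\xi=(\alpha-3X_t^2)\xi$, and it generates the cocycle
\begin{equation}\label{lin}
  \Phi_\alpha(t,\omega)=\exp\int_0^t\big(\alpha-3X_s(\omega)^2\big)\,\rmd s\,,
  \qquad t\in\R\,.
\end{equation}
We can now prove the main theorem, \cite[Theorem~4.4]{CDLR}.

\begin{theorem}[Dichotomy spectrum]\label{main}
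  For all $\alpha\in\R$ and $\sigma\ne0$, the dichotomy spectrum of $\Phi_\alpha$ is
  $\Sigma_\alpha=[-\infty,\alpha]$.
\end{theorem}

\begin{proof}
  We have $\Phi_\alpha(t,\omega)\le e^{\alpha t}$ for $t\ge0$. This is a dichotomy with
  $P\equiv1$ for every real growth rate $\gamma>\alpha$, and so
  $\Sigma_\alpha\subset[-\infty,\alpha]$.

  Suppose that \eqref{ed} holds for some real $\gamma\le\alpha$. The set
  \[
    U:=\big\{x\in\R:|\alpha-3x^2-\gamma|<\beta/2\big\}
  \]
  is open and nonempty. Given $T>0$, Proposition~\ref{stay} allows us to choose
  $\omega\in E_{[-T,T]}$ for which \eqref{ed} holds. Put $t:=T$ if $P(\omega)=1$, and
  $t:=-T$ otherwise. Then \eqref{lin} and \eqref{ed} give
  \[
    e^{-\beta T/2}\le e^{-\gamma t}\,\Phi_\alpha(t,\omega)\le Ke^{-\beta T}\,,
  \]
  which is false for large $T$. Hence, $(-\infty,\alpha]\subset\Sigma_\alpha$. Finally, a
  dichotomy with $P\equiv0$ remains valid when its growth rate is lowered, in particular
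  to a value below $\alpha$. So there is no such dichotomy, and
  $-\infty\in\Sigma_\alpha$.
\end{proof}

\begin{remark}
  The form of the drift plays no role. Let $X$ be any stationary reversible Markov process
  on $\R$ with continuous paths whose marginal law has full support, and let $g:\R\to\R$
  be continuous. The same proof shows that the real points in the dichotomy spectrum of
  $\exp\int_0^tg(X_s)\,\rmd s$ form the closure of the interval $g(\R)$.
\end{remark}

\subsection{Finite-time Lyapunov exponents and uniform attractivity}

For $T>0$, the \emph{finite-time Lyapunov exponent} along the random fixed point is
$\lambda_\alpha^{T,\omega}:=\frac1T\ln\Phi_\alpha(T,\omega)$. The next statement contains
\cite[Theorem~4.3]{CDLR}.

\begin{theorem}[Finite-time Lyapunov exponents]\label{ftle}
  For every $T>0$, we have $\lambda_\alpha^{T,\omega}\le\alpha$, and the law of
  $\lambda_\alpha^{T,\omega}$ has support $(-\infty,\alpha]$.
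\end{theorem}

\begin{proof}
  The bound is clear from \eqref{lin}. For $\gamma\le\alpha$ and $\eps>0$, apply
  Proposition~\ref{stay} to $U:=\{x:|\alpha-3x^2-\gamma|<\eps\}$. On $E_{[0,T]}$, we have
  $|\lambda_\alpha^{T,\omega}-\gamma|<\eps$.
\end{proof}

Following \cite{CDLR}, we call $a_\alpha$ \emph{locally uniformly attractive} if for some
$\delta>0$,
\[
  \lim_{t\to\infty}\,\sup_{|r|<\delta}\,\esssup_{\omega\in\Omega}
  \big|\vp_\alpha(t,\omega,a_\alpha(\omega)+r)-a_\alpha(\theta_t\omega)\big|=0\,.
\]
We recover \cite[Theorem~4.2]{CDLR}, together with the case $\alpha=0$, which that theorem
does not cover.

\begin{theorem}[Uniform attractivity]\label{attr}
  The random fixed point $a_\alpha$ is locally uniformly attractive if and only if
  $\alpha\le0$. More precisely:
  \begin{itemize}
    \item[(i)] If $\alpha\le0$, then for all $x,y\in\R$ and $t>0$,
    \[
      |\vp_\alpha(t,\omega,y)-\vp_\alpha(t,\omega,x)|
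      \le\min\big\{e^{\alpha t}|y-x|,\sqrt{2/t}\,\big\}\,.
    \]
    \item[(ii)] If $\alpha>0$ and $0<r<\sqrt{\alpha/7}$, then for all $T>0$,
    \[
      \mP\big\{\omega:\vp_\alpha(T,\omega,a_\alpha(\omega)+r)
      -a_\alpha(\theta_T\omega)\ge r\big\}>0\,.
    \]
  \end{itemize}
\end{theorem}

\begin{proof}
  The noise cancels in the difference $D_t=y_t-x_t$ of two solutions, so that
  \[
    \dot D_t=\big(\alpha-3x_t^2-3x_tD_t-D_t^2\big)D_t\,.
  \]
  In particular, $D_t$ keeps its sign, and we may assume that it is positive.

  (i) Since $3x^2+3xD+D^2\ge D^2/4$, we have both $\dot D_t\le\alpha D_t$ and
  $\frac{\rmd}{\rmd t}D_t^{-2}\ge\frac12$. Integration gives the two bounds.

  (ii) Take $x_t=X_t$ and $D_0=r$. By Proposition~\ref{stay}, the event that $|X_t|<r$ for
  all $t\in[0,T]$ has positive probability. On this event, $\dot D_t\ge(\alpha-7r^2)r>0$
  whenever $D_t=r$ and $t\le T$. Hence, $D_T\ge r$.
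\end{proof}

\section{Uniform topological equivalence}\label{sec_conj}

We finally deduce \cite[Theorem~5.5]{CDLR}.

\begin{definition}[Uniform topological equivalence]
  A \emph{conjugacy} from $\vp_{\alpha_1}$ to $\vp_{\alpha_2}$ is a measurable family
  $(h_\omega)_{\omega\in\Omega}$ of homeomorphisms of $\R$ such that for each $t\ge0$,
  almost surely,
  \[
    \vp_{\alpha_2}(t,\omega,h_\omega(x))
    =h_{\theta_t\omega}(\vp_{\alpha_1}(t,\omega,x))\fa x\in\R\,.
  \]
  The two systems are \emph{uniformly topologically equivalent} if there are a conjugacy
  $h$ and a random fixed point $b$ of $\vp_{\alpha_1}$ such that
  \[
    m(\delta):=\esssup_{\omega\in\Omega}\sup_{|x-b(\omega)|\le\delta}
    |h_\omega(x)-h_\omega(b(\omega))|\to0\quad\text{as }\delta\to0\,,
  \]
  and the same holds for $h_\omega^{-1}$ at $h_\omega(b(\omega))$.
\end{definition}

This relation is symmetric in the two systems, as one sees by inverting $h$.

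\begin{theorem}\label{conj}
  If $\alpha_1\le0<\alpha_2$, then $\vp_{\alpha_1}$ and $\vp_{\alpha_2}$ are not uniformly
  topologically equivalent.
\end{theorem}

\begin{proof}
  Suppose that $h$ and $b$ are as in the definition. By Theorem~\ref{attr}~(i), the set
  $\vp_{\alpha_1}(T,\omega,\R)$ lies within distance $\sqrt{2/T}$ of $b(\theta_T\omega)$.
  Its image under $h_{\theta_T\omega}$ is $\vp_{\alpha_2}(T,\omega,\R)$, which therefore
  has diameter at most $2m(\sqrt{2/T})$ almost surely. For large $T$, this contradicts
  Theorem~\ref{attr}~(ii).
\end{proof}

\begin{remark}
  We use $\vp_\alpha$ only in forward time, because $\vp_\alpha(t,\omega,\cdot)$ is not
  onto: for $\alpha\le0$ and $t>0$, its range is bounded by Theorem~\ref{attr}~(i). For
  the same reason, the non-uniform conjugacy to $e^{-t}x$ in \cite[Theorem~5.2]{CDLR}
  cannot, as stated there, consist of homeomorphisms onto the whole line. This does not
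  affect the statements (i)--(iv) of the introduction.
\end{remark}

\section*{Appendix}

\emph{Symmetry of the transition operators.} We give the standard verification of
\eqref{rev}. Write $S_tg(x):=\E\,g(\vp_\alpha(t,\cdot,x))$ and
$\langle g,h\rangle:=\int gh\,\rmd\rho$. By \eqref{density}, the generator of \eqref{sde}
has the form $Lu=\frac{\sigma^2}{2p}(pu')'$. Thus, for $\kappa>0$, $n\in\N$ and
$u,v\in C^2[-n,n]$ vanishing at $\pm n$,
\[
  \int_{-n}^n(\kappa u-Lu)\,v\,\rmd\rho
  =\int_{-n}^n\big(\kappa uv+\tfrac{\sigma^2}{2}u'v'\big)\,\rmd\rho\,.
\]
The right hand side is positive definite. Hence, for bounded continuous $g$, the linear
boundary value problem $\kappa u-Lu=g$, $u(\pm n)=0$, has a unique solution $u=R_ng$. The
right hand side is also symmetric, so that
$\int_{-n}^n g\,R_nh\,\rmd\rho=\int_{-n}^n h\,R_ng\,\rmd\rho$ for bounded continuous $g$
and $h$. By It\^o's formula,
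\[
  R_ng(x)=\E\int_0^{\tau_n}e^{-\kappa t}g(\vp_\alpha(t,\cdot,x))\,\rmd t\,,
\]
where $\tau_n$ is the exit time from $(-n,n)$. Solutions do not explode, and so
$\tau_n\to\infty$. By dominated convergence, the bounded continuous functions
$t\mapsto\langle g,S_th\rangle$ and $t\mapsto\langle h,S_tg\rangle$ have the same Laplace
transform. They therefore coincide, which means that $S_t$ is symmetric in $L^2(\rho)$.

\medskip

\emph{Time reversal.} For $t_0<\dots<t_k$ and bounded continuous $g_0,\dots,g_k$, regarded
as multiplication operators, the Markov property gives
\[
  \E\big[g_0(X_{t_0})\cdots g_k(X_{t_k})\big]
  =\big\langle1,\,g_0S_{t_1-t_0}g_1\cdots S_{t_k-t_{k-1}}g_k1\big\rangle\,.
\]
Passing to the adjoint reverses the order of the factors, and turns the right hand side
into $\E[g_k(X_{-t_k})\cdots g_0(X_{-t_0})]$. This proves \eqref{rev}.

\end{document}
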